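\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\kk}{\mathbf k}
\newcommand{\K}{\mathcal K}
\newcommand{\Y}{\mathcal Y}
\newcommand{\ii}{\mathrm i}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ph}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\pf}{\noindent{\bf Proof\ }}
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}

\begin{center}
{\LARGE Relative twisted vertex operators for arbitrary\\[1mm]
and noncommuting isometries}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
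Dong and Lepowsky proved a generalized Jacobi identity for the relative
twisted vertex operators attached to a finite-order isometry of a rational
lattice. In this paper their identity is extended in two steps. First it is
proved for every isometry, semisimple or not, and for every group of complex
charges. Then one of the two operators is replaced by an operator parametrized
by a twisted space, for a second isometry that need not commute with the
first. Such operators are shown to exist precisely when a certain local system
has no nonzero section vanishing at $0$, $1$ and $\infty$. In that case they
are constructed, and duality and a Jacobi identity are established for them.
The condition holds for finite, compact and abelian groups of isometries, and
fails for two isometries of an even lattice of rank 7.
\end{abstract}

\section{Introduction}

Twisted vertex operators for even lattices ([L], [FLM]) and relative vertex
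operators for rational lattices [DL1] were brought together by Dong and
Lepowsky in [DL2]. Their main result, Theorem 5.2 of [DL2], is a Jacobi
identity for operators $Y_*^\nu(u,z_1)$ and $Y_*^\nu(v,z_2)$. Here $\nu$ is an
isometry of finite order $p$ of a rational lattice, and $u$ and $v$ lie in the
untwisted space. The right-hand side is a sum over the $p$ powers of $\nu$.

Parts of this theory have since been generalized. Untwisted operators with
complex charges are treated in [BK2] and [TZ]. Modules twisted by
automorphisms of infinite order were introduced in [H1], and a Borcherds
identity for locally finite automorphisms was proved in [B]; see also [I].
Extending [BK1], Bakalov and Sullivan [BS] constructed the unrelativized
twisted operators for any isometry of an integral lattice, and proved locality
and the $n$-th product identity. As they observe, an isometry of infinite
order is not locally finite on the lattice vertex algebra, so the identity of
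[B] does not cover all of these operators.

When $v$ lies in a twisted space, one is dealing with twisted intertwining
operators. These are defined by a Jacobi identity for commuting automorphisms
([X], [H3]) and by analytic continuation in general ([H2], [DH]). For
automorphisms generating a finite group, Du [Du] has deduced a Jacobi-type
identity from the analytic definition. Also for finite groups, crossed tensor
categories are constructed under finiteness hypotheses in [Mc] and [Xu].
Explicit constructions are known for the isometry $-1$ ([DGM], [ADL]) and for
permutations ([DLXY], [G]). Correlators of twist fields are computed on
branched covers in [DFMS] and [BGM].

In this paper we remove the restrictions on the isometry, on the lattice and
on $v$. There are two main results.

Theorem \ref{A} is a formal Jacobi identity for an arbitrary isometry $\nu$ of
a complex orthogonal space and an arbitrary spanning subgroup $L$, not
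necessarily stable under $\nu$. No finiteness condition is placed on the zero
modes. Theorem 5.2 of [DL2] is a special case.

Theorem \ref{B} concerns two isometries $\mu$ and $\nu$, and operators $\Y(v)$
that are parametrized by a $\mu$-twisted space and map a $\nu$-twisted space
to a $\nu\mu$-twisted one. We give a necessary and sufficient condition on
$(\mu,\nu)$ for nonzero such operators to exist. When it holds, we construct
them, and we prove convergence, commutativity, associativity and a Jacobi
identity with all the relative twisted vertex operators. The group generated
by $\mu$ and $\nu$ may be infinite and nonabelian. To our knowledge, neither
the criterion nor a construction in this generality was known, even for the
Heisenberg vertex algebra.

Several ingredients are borrowed. The generating-function method is that of
[FLM] and [DL2]. The logarithmic zero-mode factors and the constant $\gamma$
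below occur, in another normalization, in [BS]. Untwisting a field by a
fundamental matrix is done at a single puncture in [B] and [I]. Gaussian
functionals annihilated by global functions come from the operator formalism
of string theory [AGMV], and our use of the strong residue theorem follows the
theory of conformal blocks ([FB], [FS]).

The plan is as follows. Section 2 fixes the data, and Section 3 defines
relative twisted vertex operators for an arbitrary isometry. Their Jacobi
identity is proved in Section 4. The operators $\Y(v)$ are constructed in
Section 5, and Section 6 contains the theorem about them. In Section 7 we
examine the existence condition.

\section{The setting}

In this section we list our data and our conventions on formal series.

2.1. Let $\mathbf h$ be a finite-dimensional complex vector space with a
nonsingular symmetric bilinear form $\la\cdot,\cdot\ra$. Let $\mathbf h_*$ be
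a subspace on which the form is nonsingular. Put $\kk=\mathbf h_*^\perp$, and
let $h\mapsto h'$ be the orthogonal projection onto $\kk$.

2.2. Let $L$ be any additive subgroup that spans $\mathbf h$. An element
$\alpha\in L$ in a position that calls for a vector of $\kk$ stands for
$\alpha'$. Thus $\la\alpha,\beta\ra$ means $\la\alpha',\beta'\ra$.

2.3. Let $\ep:L\times L\to\C^\times$ be a normalized 2-cocycle, and let
$\C\{L\}$ be the algebra with basis $e_\alpha$ and product
$e_\alpha e_\beta=\ep(\alpha,\beta)e_{\alpha+\beta}$. Set
$c(\alpha,\beta)=\ep(\alpha,\beta)/\ep(\beta,\alpha)$.

2.4. Let $\mu$ and $\nu$ be any isometries of $\kk$.

\medskip
The untwisted space is $\Omega_*=M\otimes\C\{L\}$, where $M$ is the symmetric
algebra on the elements $h(-n)$ for $h\in\kk$, $n\ge1$.

\begin{rem}{\rm The spaces in [DL2] have a further tensor factor, generated by
the oscillators of $\mathbf h_*$. Relative vertex operators act as the
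identity on that factor, and the operator of a vector containing such an
oscillator is zero. We therefore omit the factor throughout.}
\end{rem}

A {\it jet} is a sequence $a=(\alpha;h_1,h_2,\dots)$ with $\alpha\in L$ and
$h_n\in\kk$. We put $\dot a=(0;h_1,h_2,\dots)$, identify $\alpha$ with
$(\alpha;0,\dots)$, and set
\begin{equation}
u_a=\exp\Big(\sum_{n\ge1}h_n(-n)/n\Big)\otimes e_\alpha .
\end{equation}
Formulas involving jets are identities of formal power series in the
coordinates of the $h_n$. The coefficients of $u_a$ form a basis of
$M\otimes e_\alpha$. If $\phi_h(z)$ is linear in $h\in\kk$, we write
\begin{equation}\label{jet}
\phi(a_z)=\phi_\alpha(z)+\sum_{n\ge1}\frac1{n!}\,\partial_z^n\phi_{h_n}(z).
\end{equation}
For a $\kk$-valued function $\phi$ this is applied to $\la h,\phi(z)\ra$. A
{\it kernel} is an expression $G_{hk}(z,w)$ bilinear in $h,k\in\kk$. It is
{\it symmetric} if $G_{hk}(z,w)=G_{kh}(w,z)$. We define $G(a_z,b_w)$ by
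applying (\ref{jet}) in each variable, and $G(a_z,b_z)$ by then setting $w=z$.

Each formal variable $z$ is accompanied by a formal variable $\zeta=\log z$,
with $\partial_z\zeta=z^{-1}$. Our series have real powers of $z$, and their
coefficients are power series in $\zeta$. On a generalized eigenspace of an
operator $X$ with eigenvalue $m$, the symbol $z^X$ means
$z^{\re m}e^{\zeta(X-\re m)}$. Binomials are expanded in nonnegative powers of
the second summand, and $\delta(z)=\sum_{n\in\mathbb Z}z^n$. A scalar series
{\it converges} on a set if its coefficients are entire in $\zeta$ and it
converges absolutely there when $\zeta$ is the principal logarithm.

A series is {\it regular} if it is a finite sum of terms $z^m\zeta^nf(z)$ with
$f\in\C[[z]]$, and similarly in two variables. We shall use two facts about a
regular series $X(z,w)$ on a polydisc centered at the origin. If $(z-w)X$
converges then so does $X$, because a holomorphic function vanishing on the
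diagonal is divisible by $z-w$. If both partial derivatives of $X$ converge
then so does $X$, by termwise integration.

\section{Relative twisted vertex operators}

In this section we attach twisted spaces and vertex operators to an arbitrary
isometry $g$ of $\kk$.

Write the unipotent part of $g$ as $e^{2\pi\ii N}$, with $N$ nilpotent and
skew. For $m\in\C$ and $h\in\kk$, let $h_{(m)}$ be the component of $h$ in the
generalized eigenspace of $g$ for $e^{2\pi\ii m}$. Let $A$ be the operator
with $e^{2\pi\ii A}=g$ whose eigenvalues have real parts in $(0,1]$. Let $\Pi$
be its spectral projection for the eigenvalues of real part 1, and put
$B=(A-1)\Pi$. The form pairs the generalized eigenspaces of $g$ for mutually
inverse eigenvalues, so the adjoints satisfy
\begin{equation}\label{adj}
A+A^T=1+\Pi,\qquad \Pi^T=\Pi,\qquad B^T=-B .
\end{equation}

Let $K=K_g$ be the span of the $\kk$-valued functions $t^{m+N}h_{(m)}$, with
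the alternating form
\[
[f,\tilde f]=\Res_t\la df/dt,\tilde f\ra .
\]
It defines the twisted Heisenberg algebra of [B], whose center will always act
as 1. Write $K=K^-\oplus K^0\oplus K^+$ according to the sign of $\re m$. For
$f\in K$ let $f^0(1)$ be the value at $t=1$ of its component in $K^0$.

Let $\ep_g$ be any normalized 2-cocycle of $L$, with commutator map $c_g$. Let
$T$ be any vector space on which $K^0$ and operators $e_\alpha$ act, with
$e_0=1$ and
\begin{equation}\label{T}
f\tilde f-\tilde ff=[f,\tilde f],\quad
fe_\alpha-e_\alpha f=\la f(1),\alpha\ra e_\alpha,\quad
e_\alpha e_\beta=\ep_g(\alpha,\beta)e_{\alpha+\beta}
\end{equation}
for $f,\tilde f\in K^0$. The {\it twisted space} is $W=S(K^-)\otimes T$, on
which $K^-$ acts by multiplication and $K^+$ by derivations. It is graded by
giving $t^{m+N}h_{(m)}$ degree $-\re m$ and $T$ degree 0.

Define $\ph_h=\ph_h^-+\ph_h^0+\ph_h^+$, a series with coefficients in $K$, by
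\begin{equation}
\ph_h^\pm(z)=-\sum_{\pm\re m>0}\frac{(t/z)^{m+N}}{m+N}\,h_{(m)},\qquad
\ph_h^0(z)=t^B\int_0^\zeta e^{-sB}\Pi h\,ds .
\end{equation}
Then $\partial_z\ph_h(z)=z^{-1}\sum_m(t/z)^{m+N}h_{(m)}$. By testing on the
spanning functions of $K$ we get
\begin{equation}\label{rep}
\Res_t\la\partial_z\ph_h(z),f\ra=\la h,f(z)\ra,\qquad
[f,\ph_h(z)]=\la h,f(z)-f^0(1)\ra .
\end{equation}
Introduce the kernel
\begin{equation}\label{D}
D_{hk}(z,w)=[\ph_h^+(z),\ph_k^-(w)]+\tfrac12[\ph_h^0(z),\ph_k^0(w)]
+\la\ph_h^0(z)|_{t=1},k\ra .
\end{equation}

\begin{lemma}\label{loc}
We have
\begin{equation}\label{dD}
\partial_zD_{hk}(z,w)=\frac{\la(w/z)^Ah,k\ra}{z-w}
+\frac1{2z}\big\la\big((w/z)^B+z^{-B}\big)\Pi h,k\big\ra ,
\end{equation}
and $\partial_wD_{hk}(z,w)$ is the same expression with $(h,z)$ and $(k,w)$
interchanged, both being expanded in powers of $w/z$. There are a bilinear
form $\gamma=\gamma_g$ and a symmetric kernel $G$, holomorphic on
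$(\C\setminus(-\infty,0])^2$ and zero at $(1,1)$, such that for $|w|<|z|$
\begin{equation}\label{DG}
D_{hk}(z,w)=\la h,k\ra\log(z-w)+G_{hk}(z,w)+\gamma(h,k).
\end{equation}
Here $\log(z-w)=\log z+\log(1-w/z)$.
\end{lemma}

\pf By (\ref{rep}),
\[
D_{hk}(z,w)=\big\la\ph_h^+(z)|_{t=w}+\tfrac12\ph_h^0(z)|_{t=w}
+\tfrac12\ph_h^0(z)|_{t=1},k\big\ra ,
\]
and $\ph_h^+(z)=-\sum_{n\ge0}(n+A)^{-1}(t/z)^{n+A}h$. Differentiating and
summing geometric series gives (\ref{dD}) and
\[
\partial_wD_{hk}(z,w)=-\frac{\la(w/z)^{A-1}h,k\ra}{z-w}
+\frac1{2w}\big\la\big(w^B-(w/z)^B\big)\Pi h,k\big\ra .
\]
By (\ref{adj}) this is (\ref{dD}) with the arguments interchanged. On
$\Pi\kk$ one also uses $\frac{z/w}{w-z}=\frac1{w-z}-\frac1w$. Thus the
differential of $D_{hk}-\la h,k\ra\log(z-w)$ extends to a closed symmetric
holomorphic form on the simply connected set $(\C\setminus(-\infty,0])^2$. Let
$G$ be its primitive vanishing at $(1,1)$.\qed

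By (\ref{dD}), the restrictions of $G$ and its derivatives to the diagonal are
finite sums of terms $z^m\zeta^n$, so they may be regarded as formal series.
Moreover $G_{hk}(z,z)\in\zeta\C[[\zeta]]$. We define the {\it relative
$g$-twisted vertex operators} on $W$ by
\begin{equation}\label{Y}
Y_*^g(u_a,z)=e^{G(a_z,a_z)/2}\,e^{\ph^-(a_z)}\,e_\alpha\,e^{\ph^0(a_z)}\,
e^{\ph^+(a_z)} .
\end{equation}
Let $b=(\beta;k_1,k_2,\dots)$ be a second jet, and abbreviate
$a_{z_1},b_{z_2}$ to $a,b$. Reordering exponentials by means of (\ref{T}) and
(\ref{D}) gives
\begin{multline}\label{prod}
Y_*^g(u_a,z_1)Y_*^g(u_b,z_2)=e^{G(a,a)/2+G(b,b)/2+D(a,b)}\\
\cdot e^{\ph^-(a)+\ph^-(b)}\,e_\alpha e_\beta\,e^{\ph^0(a)+\ph^0(b)}\,
e^{\ph^+(a)+\ph^+(b)} .
\end{multline}

\begin{rem}\label{fin}{\rm
Suppose that $g=\nu$ and $\nu^p=1$, and let $\omega_p=e^{2\pi\ii/p}$. Then
$B=0$, $K^0$ is the space of $\nu$-fixed vectors, and
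\[
D_{hk}(z,w)=\sum_{r=0}^{p-1}\la\nu^rh,k\ra
\log(z^{1/p}-\omega_p^{-r}w^{1/p}),
\]
\[
G_{hk}(z,w)=\sum_{r=1}^{p-1}\la(\nu^r-1)h,k\ra
\log\frac{z^{1/p}-\omega_p^{-r}w^{1/p}}{1-\omega_p^{-r}} .
\]
Hence $\ph_\alpha^0(z)+G_{\alpha\alpha}(z,z)/2=\kappa_\alpha\zeta$, where
\[
\kappa_\alpha=\alpha_{(0)}+\la\alpha_{(0)},\alpha_{(0)}\ra/2
-\la\alpha,\alpha\ra/2 .
\]
The other terms of $G(a_z,a_z)/2$ give the action on $u_a$ of the operator
$\Delta_z$ of [DL2]. If $K^0$ acts diagonalizably on $T$, we may write
$z^{\kappa}$ for each zero-mode exponential $e^{\kappa\zeta}$, and this
affects none of our computations. Then (\ref{Y}) is the operator of [DL2],
with their numerical factor $p^{-\la\alpha,\alpha\ra/2}\sigma(\alpha)$
absorbed into $e_\alpha$. For $g=1$ and $T=\C\{L\}$ we obtain in this way the
relative untwisted operators $Y_*$ on $\Omega_*$.}
\end{rem}

\section{A Jacobi identity for an arbitrary isometry}

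We now take $g=\nu$. The sum over the powers of $\nu$ in [DL2] has no meaning
for infinite order. However, once the zero-mode factor is divided out, an
iterate of vertex operators is a polynomial in the charge, and the matrix
$x^A$ can be substituted into it.

For $\alpha,\beta\in L$ set
\begin{align*}
F_{\alpha\beta}(z_1,z_2)&=e^{-D_{\alpha\beta}(z_1,z_2)},\\
Z_{\alpha\beta}(z_1,z_2)&=
e^{G_{\alpha\alpha}(z_1,z_1)/2+G_{\beta\beta}(z_2,z_2)/2}\,
e_\alpha e_\beta\,e^{\ph_\alpha^0(z_1)+\ph_\beta^0(z_2)} .
\end{align*}
The second is an invertible element of $({\rm End}\,T)[[\zeta_1,\zeta_2]]$.
Fix $v=v^*\otimes e_\beta\in\Omega_*$, and for $u=u^*\otimes e_\alpha$ define
\begin{multline}
I(u)=\frac{\ep_\nu(\alpha,\beta)}{\ep(\alpha,\beta)}\,
z_0^{-\la\alpha,\beta\ra}e^{-G_{\alpha\beta}(z_2+z_0,z_2)}\\
\cdot Y_*^\nu(Y_*(u,z_0)v,z_2)\,Z_{\alpha\beta}(z_2+z_0,z_2)^{-1}.
\end{multline}

Suppose that an expression $P(u)$ is linear in $u^*$ and polynomial in
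$\alpha'$. Since $L'$ is Zariski dense in $\kk$, it extends uniquely to all
$\alpha'\in\kk$. For a matrix $X$ on $\kk$, possibly with series as entries,
$P(Xu)$ denotes the result of replacing $\alpha'$ by $X\alpha'$ and each
factor $h(-n)$ of $u^*$ by $(Xh)(-n)$.

\begin{thm}\label{A}
Let $\nu$ be any isometry of $\kk$ and let $T$ be any space satisfying
{\rm(\ref{T})}. For $\xi\in W$, each graded component of $I(u)\xi$ is a
polynomial in $\alpha'$, and
\begin{align}
&z_0^{-1}\delta\Big(\frac{z_1-z_2}{z_0}\Big)F_{\alpha\beta}(z_1,z_2)
Y_*^\nu(u,z_1)Y_*^\nu(v,z_2)\nonumber\\
&\quad-c_\nu(\alpha,\beta)z_0^{-1}\delta\Big(\frac{z_2-z_1}{-z_0}\Big)
F_{\beta\alpha}(z_2,z_1)Y_*^\nu(v,z_2)Y_*^\nu(u,z_1)\label{jacA}\\
&=z_1^{-1}\delta\Big(\frac{z_2+z_0}{z_1}\Big)\,
I\Big(\Big(\frac{z_2+z_0}{z_1}\Big)^{A}u\Big)\,Z_{\alpha\beta}(z_1,z_2).
\nonumber
\end{align}
\end{thm}

\pf We take $u=u_a$ and $v=u_b$, and extract the coefficient of a fixed
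monomial in the $h_n$ and $k_n$. The jets $a,\dot a,\alpha$ are placed at
$z_1$ and the jets $b,\dot b,\beta$ at $z_2$. Put
$y=\ph^0(\dot a)+\ph^0(\dot b)$, write $y(w)$ for $y|_{t=w}$, and set
\[
P(u)=e^{E}\,e^{\ph^-(a)+\ph^-(b)}\,e^y\,e^{\ph^+(a)+\ph^+(b)},
\]
where
\begin{align*}
E={}&\tfrac12G(\dot a,\dot a)+\tfrac12G(\dot b,\dot b)+D(\dot a,\dot b)\\
&+G(\dot a,\alpha)+G(\dot b,\beta)+D(\dot a,\beta)+D(\alpha,\dot b)\\
&-\tfrac12\la y(z_1)+y(1),\alpha\ra-\tfrac12\la y(z_2)+y(1),\beta\ra .
\end{align*}
Only derivatives of $D$ occur in $E$, and we read them as the closed
expressions of Lemma \ref{loc}.

We claim that
\begin{gather*}
F_{\alpha\beta}(z_1,z_2)Y_*^\nu(u,z_1)Y_*^\nu(v,z_2)
Z_{\alpha\beta}(z_1,z_2)^{-1},\\
c_\nu(\alpha,\beta)F_{\beta\alpha}(z_2,z_1)Y_*^\nu(v,z_2)Y_*^\nu(u,z_1)
Z_{\alpha\beta}(z_1,z_2)^{-1}
\end{gather*}
and $I(u)$ are the expansions of $P(u)$ in powers of $z_2/z_1$, in powers of
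$z_1/z_2$, and at $z_1=z_2+z_0$, respectively.

Let $x=\ph_\alpha^0(z_1)+\ph_\beta^0(z_2)$. Then
\[
e_\alpha e_\beta e^{x+y}
=e^{-\la y(1),\alpha+\beta\ra-[y,x]/2}\,e^y\,e_\alpha e_\beta e^x ,
\]
and by (\ref{rep}) the scalar exponent is the last line of $E$. Together with
(\ref{prod}) this proves the first assertion. The second follows in the same
way, from $e_\alpha e_\beta=c_\nu(\alpha,\beta)e_\beta e_\alpha$ and the
symmetry statement in Lemma \ref{loc}. For the third, apply (\ref{prod}) with
$g=1$ to the vacuum vector and set the second variable equal to zero. This
gives
\[
Y_*(u_a,z_0)u_b=\ep(\alpha,\beta)\,e^{l(a_{z_0},b_0)}\,u_{a*b},
\]
where $l_{hk}(z,w)=\la h,k\ra\log(z-w)$ and the jet $a*b$ is determined by
$\phi((a*b)_z)=\phi(a_{z+z_0})+\phi(b_z)$. By (\ref{Y}), the iterate
$Y_*^\nu(Y_*(u_a,z_0)u_b,z_2)$ is therefore
$\ep(\alpha,\beta)/\ep_\nu(\alpha,\beta)$ times the right side of
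(\ref{prod}), with $z_1=z_2+z_0$ and with $l+G$ in place of $D$. By
(\ref{DG}), $l+G$ and $D$ have the same derivatives. The claim follows.

Every term of $E$ and of $y$ involves some $h_n$ or $k_n$. So a graded
component of our coefficient of $P(u)\xi$ is a finite sum, polynomial in
$\alpha'$. This proves the first statement of the theorem.

Next we examine the dependence on $z_1$. The second summand of (\ref{dD}) is
\[
\tfrac12\big\la\partial_z\ph_h^0(z)|_{t=w}+\partial_z\ph_h^0(z)|_{t=1},
k\big\ra .
\]
Its contributions to the second line of $E$ therefore cancel the third line.
In the first line it is differentiated in $w$ as well, which removes the term
$z^{-B}$. Hence each remaining term of $E$ that involves $a$ is a sum of
expressions
\[
r\,\la X(z_2/z_1)^Ah,k\ra,\qquad r\,\la h,X(z_1/z_2)^Ak\ra,\qquad
z_1^{-n}\la Xh,\tilde h\ra .
\]
Here $h,\tilde h$ are entries of $a$, $k$ is an entry of $b$, $X$ is a
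polynomial in $A$, and $r\in\C[z_1^{\pm1},z_2^{\pm1},(z_1-z_2)^{-1}]$.

Now replace each entry $h$ of $a$ by $z_1^Ah$. By (\ref{adj}), these
expressions become rational in $z_1$. The coefficients of $\ph^\pm(a)$ and
$\ph^0(\dot a)$ become Laurent monomials in $z_1$, since $A-m-N$ acts as an
integer on $h_{(m)}$. Thus each graded component of $P(z_1^Au)\xi$ has the
form $f=f_0/(z_1-z_2)^n$, with $f_0$ a Laurent polynomial in $z_1$. For such
$f$ we have the three-term identity ([FLM], Chapter 8)
\begin{multline}\label{three}
z_0^{-1}\delta\Big(\frac{z_1-z_2}{z_0}\Big)\iota_{12}f
-z_0^{-1}\delta\Big(\frac{z_2-z_1}{-z_0}\Big)\iota_{21}f\\
=z_1^{-1}\delta\Big(\frac{z_2+z_0}{z_1}\Big)f|_{z_1=z_2+z_0},
\end{multline}
where $\iota_{12}$ and $\iota_{21}$ expand in powers of $z_2/z_1$ and
$z_1/z_2$. On the right we find $I((z_2+z_0)^Au)$. The resulting identity is
linear in $u^*$ and polynomial in $\alpha'$, so we may replace $u$ by
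$z_1^{-A}u$ in it. Multiplying on the right by $Z_{\alpha\beta}(z_1,z_2)$,
which acts only on $T$, gives (\ref{jacA}).\qed

The main theorem of [DL2] is the following special case.

\begin{coro}\label{DL}
In the situation of Remark \ref{fin}, suppose that $\nu$ is induced by an
isometry of $L$. Put $\tau=e^{\gamma}\ep_\nu/\ep$,
$\alpha_r=\nu^r\alpha$ and $u_r=\nu^ru^*\otimes e_{\alpha_r}$. Then the right
side of {\rm(\ref{jacA})} equals
\begin{multline*}
\frac1p z_2^{-1}\sum_{r=0}^{p-1}\tau(\alpha_r,\beta)\,
e^{-G_{\alpha_r\beta}(z_2+z_0,z_2)-\gamma(\alpha_r,\beta)}
z_0^{-\la\alpha_r,\beta\ra}\,Y_*^\nu(Y_*(u_r,z_0)v,z_2)\\
\cdot\delta\Big(\omega_p^r\Big(\frac{z_1-z_0}{z_2}\Big)^{1/p}\Big)
c_\nu(\alpha-\alpha_r,\beta)\,e_{\alpha_r}^{-1}e_\alpha
\Big(\frac{z_1-z_0}{z_2}\Big)^{\kappa_\alpha}.
\end{multline*}
\end{coro}

\pf Let $x=(z_2+z_0)/z_1$. In each graded component $I(x^Au)$ is a finite sum
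$\sum_jx^{j/p}I_j$, and then $I(u_r)=\sum_j\omega_p^{jr}I_j$. Hence
\[
\delta(x)I(x^Au)=\frac1p\sum_r\delta(\omega_p^{-r}x^{1/p})I(u_r).
\]
Since $\kappa_{\alpha_r}=\kappa_\alpha$ and $e_{\alpha_r}^{-1}e_\alpha$
commutes with $K^0$,
\[
Z_{\alpha_r\beta}(z_2+z_0,z_2)^{-1}Z_{\alpha\beta}(z_1,z_2)
=c_\nu(\alpha-\alpha_r,\beta)e_{\alpha_r}^{-1}e_\alpha\,x^{-\kappa_\alpha}.
\]
It remains to apply the identity
$z_1^{-1}\delta(x)x^{s}=z_2^{-1}\delta(\frac{z_1-z_0}{z_2})
(\frac{z_1-z_0}{z_2})^{-s}$, valid for all $s\in\C$.\qed

The functions called $F$ and $G$ in [DL2] are our $e^{-D}$ and
$e^{-G-\gamma}$. A lifting of $\nu$ changes $u_r$ and $e_{\alpha_r}$ by the
same scalar, which cancels.

\section{Vertex operators parametrized by a twisted space}

In this section we construct the operators $\Y(v)$. We place $v$ at the point
$z_2=1$, so that $\Y(v)$ takes values in a completed space.

Set $g_0=\nu$, $g_1=\mu$ and $g_\infty=\nu\mu$. For $i\in\{0,1,\infty\}$ we
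use the cocycle $\ep_{g_i}=\ep\,e^{-\gamma_{g_i}}$, for which the factor
$\tau$ above is 1. Let $\mathcal Z_i$ be the $L$-graded algebra generated by
$K_{g_i}^0$ and the $e_\alpha$, with the relations (\ref{T}). Let $W_0$, $W_1$
and $W_\infty$ be the twisted spaces with $T=\mathcal Z_0$, $\mathcal Z_1$ and
$\mathcal Z_\infty^*$. The product $\overline W_\infty$ of the graded
components of $W_\infty$ is the dual of the right module
$W'=\mathcal Z_\infty\otimes S(K_{g_\infty}^+)$. A linear map
$\Y:W_1\otimes W_0\to\overline W_\infty$ is thus the same as a linear form
\[
\Psi(\xi'\otimes v\otimes\xi)=\la\xi',\Y(v)\xi\ra
\quad\mbox{on}\quad \mathbf W=W'\otimes W_1\otimes W_0 .
\]

Let $\HH$ be the upper half plane. Put $t_0=z$, $t_1=z-1$, $t_\infty=1/z$,
$\HH_i=\HH\cap\{|t_i|<1\}$ and $R=\C[z,z^{-1},(z-1)^{-1}]$. We use Plemelj's
theorem ([AB], Chapter 3) in the following form. There is a holomorphic
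function $\Phi:\HH\to GL(\kk)$ that continues, with invertible values, along
all paths in $\C\setminus\{0,1\}$, has regular singularities at $0,1,\infty$,
and becomes $g_i\Phi$ after a small positive loop around $i=0,1$. A large
positive loop then takes $\Phi$ to $\nu\mu\Phi$. Set
\[
\Lambda=\Phi\cdot(\kk\otimes R).
\]
This is the space of all $\kk$-valued multivalued holomorphic functions with
this monodromy and with moderate growth at the three points, so it does not
depend on the choice of $\Phi$. Our condition on $(\mu,\nu)$ is:
\begin{quote}
(N)\quad No nonzero element of $\Lambda$ tends to zero, within $\HH$, at all
three points $0,1,\infty$.
\end{quote}

Regard $K_{g_0}$, $K_{g_1}$, $K_{g_\infty}$ as spaces of functions of $z$ by
setting $t=z$, $t=z-1$, $t=z$, respectively. Let $\K$ be the direct sum of
their completions in increasing powers of the $t_i$, and write its elements as
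$x=(x_0,x_1,x_\infty)$. Decompose $\K=\K^-\oplus\K^0\oplus\K^+$ according to
the sign of the real part of the exponent of $t_i$. Define
\[
(x,y)=\sum_i\Res_{z=i}\la x_i,y_i\ra\,dz,\qquad [x,y]=(dx/dz,y).
\]
Expansion at the three points embeds $\Lambda$ in $\K$. The expansions
converge for $0<|t_i|<1$, and (N) says that $\Lambda\cap\K^+=0$.

\begin{lemma}\label{res}
The space $\Lambda$ is stable under $d/dz$, and $\la F,\tilde F\ra\in R$ for
$F,\tilde F\in\Lambda$. In particular $[\Lambda,\Lambda]=0$. Let $\K_n$ be the
space of series of order at least $n$ at each point. Then $\Lambda+\K_n$ has
finite codimension in $\K$, and every linear form vanishing on it is
$(\cdot,F)$ for a unique $F\in\Lambda$.
\end{lemma}

\pf The matrices $\Phi^{-1}d\Phi/dz$ and $(\Phi^T\Phi)^{\pm1}$ are
single-valued and of moderate growth, so their entries lie in $R$. With the
residue theorem this gives the first two sentences. Multiplication by $\Phi$
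identifies $\K$ with $\kk\otimes\bigoplus_i\C((t_i))$ and $\Lambda$ with
$\kk\otimes R$. Since $\Phi^T\Phi$ is invertible over $R$, the last sentence
reduces to the same statement for $R\subset\bigoplus_i\C((t_i))$. That is the
strong residue theorem on the sphere, which follows from partial
fractions.\qed

Assume (N) for the rest of this section. Assume also, until its last
paragraph, that $\ep=1$. For each $g=g_i$ adjoin to $K_g$ elements $q_h$,
linear in $h\in\kk$, with
\[
[f,q_h]=\la f^0(1),h\ra,\qquad [q_h,q_k]=\gamma(k,h)-\gamma(h,k).
\]
Let $\mathcal B_i$ be the crossed product of the Weyl algebra of $K_g$ with
the symbols $e^{q_h}$. It is spanned by the Taylor coefficients in $f\in K_g$
of the expressions $e^{f+q_h}$, which multiply by the rule
$e^ye^{\tilde y}=e^{[y,\tilde y]/2}e^{y+\tilde y}$. The elements
$e_\alpha=e^{\gamma(\alpha,\alpha)/2}e^{q_\alpha}$ satisfy (\ref{T}). Define a
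symmetric kernel by
\[
\tilde G_{hk}(z,w)=G_{hk}(z,w)+\tfrac12\big(\gamma(h,k)+\gamma(k,h)
-[\ph_h^0(z),q_k]-[\ph_k^0(w),q_h]\big).
\]
Then (\ref{Y}) and (\ref{DG}) become
\begin{equation}\label{sym1}
Y_*^g(u_a,z)=e^{\tilde G(a_z,a_z)/2}e^{\ph^-(a_z)}e^{q_\alpha+\ph^0(a_z)}
e^{\ph^+(a_z)},
\end{equation}
\begin{multline}\label{sym2}
[\ph_h^+(z),\ph_k^-(w)]+\tfrac12[q_h+\ph_h^0(z),q_k+\ph_k^0(w)]\\
=\la h,k\ra\log(z-w)+\tilde G_{hk}(z,w).
\end{multline}

Let $\mathcal B=\mathcal B_\infty^{\rm op}\otimes\mathcal B_1\otimes
\mathcal B_0$. Identify a finite sum $x\in\K$ with $-x_\infty+x_1+x_0\in
\mathcal B$. Commutators are then given by the form $[\cdot,\cdot]$ on $\K$,
because $\Res_{z=\infty}$ is minus the coefficient of $z^{-1}$. Let $Q$ be the
span of the elements $q_h^i$ of the three factors.

Let $\chi_h^i(z)$ be $q_h+\ph_h$ in the $i$-th factor, with argument $z-1$ if
$i=1$ and $z$ otherwise. Use the same arguments in the kernels $\tilde G^i$
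and in the vertex operators $Y_i(u,z)$. The series $\chi^i$ has coefficients
in $\K\oplus Q$. By (\ref{rep}), for $x\in\K$,
\begin{equation}\label{rep2}
(\partial_z\chi_h^i(z),x)=\la h,x_i(z)\ra=[x,\chi_h^i(z)].
\end{equation}
Write $\chi^i=\chi^{i\le}+\chi^{i+}$, where $\chi^{i+}$ is the part with
coefficients in $\K^+$. Only nonnegative powers of $t_i$ occur in
$\chi^{i\le}$. Put
\[
l_j(z,w)=\log(z-j)+\log\Big(1-\frac{w-j}{z-j}\Big)\quad(j=0,1),\qquad
l_\infty(z,w)=l_0(w,z).
\]
Passing to the opposite algebra reverses the products in (\ref{sym1}) and
(\ref{sym2}). So at all three points we have
\begin{equation}\label{Yi}
Y_i(u_a,z)=e^{\tilde G^i(a_z,a_z)/2}e^{\chi^{i\le}(a_z)}e^{\chi^{i+}(a_z)},
\end{equation}
\begin{equation}\label{Di}
[\chi_h^{i+}(z),\chi_k^{i\le}(w)]+\tfrac12[\chi_h^{i\le}(z),\chi_k^{i\le}(w)]
=\la h,k\ra l_i(z,w)+\tilde G^i_{hk}(z,w).
\end{equation}

By (N) and Lemma \ref{res}, we can write $\K=\Lambda\oplus U\oplus\K^+$ with
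$d=\dim U$ finite. Denote the components of $x$ by $x_\Lambda,x_U,x_+$, and
set
\begin{equation}\label{C}
C(x,y)=\tfrac12[x_U,y_U]+[x_U,y_\Lambda]+[x_+,y].
\end{equation}
Then $C(\Lambda,\K)=0$. Since $\Lambda$ and $\K^+$ are isotropic, we also have
\begin{equation}\label{Cp}
C(x,y)-C(y,x)=[x,y],\qquad C(\cdot,\K^+)=0 .
\end{equation}
By Lemma \ref{res}, $C(\cdot,y)=(\cdot,\eta_y)$ for a unique
$\eta_y\in\Lambda$. We have $\eta_y=0$ for $y\in\K^+$ and $\eta_F=-dF/dz$ for
$F\in\Lambda$.

Fix a basis $y_1,\dots,y_d$ of $U$. By the same lemma,
$x_U=\sum_n(x,\omega_n)y_n$ for certain $\omega_n\in\Lambda$. Choose
primitives $\phi_n$ of $\eta_{y_n}$ and $\psi_n$ of $\omega_n$ on $\HH$. Then
\begin{equation}\label{phi}
\phi_x=-x_\Lambda+\sum_n(x,\omega_n)\phi_n
\end{equation}
is a primitive of $\eta_x$ for every $x\in\K$. The next result is the heart of
the construction.

\begin{prop}\label{glue}
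The form $C$ extends to $\K\oplus Q$, subject to {\rm(\ref{Cp})}, and the map
$y\mapsto\phi_y$ extends linearly to $\K\oplus Q$, with
$d\phi_y/dz\in\Lambda$, in such a way that the following hold.

{\rm(i)} For $y\in\K$ or $y=q_k^j$, the series $C(\chi_h^i(z),y)$ converges on
$\HH_i$ to $\la h,\phi_y(z)\ra$, with one exception: for $i=0$ and $y=q_k^1$
its sum is $\la h,\phi_y(z)\ra-\pi\ii\la h,k\ra$.

{\rm(ii)} Let $C^s$ be the symmetric part of $C$, and let
$H^i_{hk}(z,w)=C^s(\chi_h^{i\le}(z),\chi_k^{i\le}(w))$. There is one symmetric
holomorphic kernel $\Gamma$ on $\HH\times\HH$ such that, for each $i$, $H^i$
converges on $\HH_i\times\HH_i$ to $\Gamma-\tilde G^i$.

{\rm(iii)} We have $\partial_z\Gamma_{hk}=S_{hk}-\la h,k\ra/(z-w)$, where, for
finitely many $F_m,\tilde F_m\in\Lambda$,
\begin{equation}\label{S}
S_{hk}(z,w)=\frac{\sum_m\la h,F_m(z)\ra\la k,\tilde F_m(w)\ra}{z-w}
+\sum_n\la h,\omega_n(z)\ra\la k,\phi_n(w)\ra .
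\end{equation}
\end{prop}

\pf {\it Step 1: the values on $Q\times\K$ and $\K\times Q$.}
For $y\in\K$, (\ref{rep2}) gives
$C(\partial_z\chi_h^i(z),y)=\la h,\eta_y(z)\ra$. So there is a unique constant
$C(q_h^i,y)$ for which (i) holds, and it vanishes if $y\in\K^+$. Define
$C(y,q_h^i)$ by (\ref{Cp}). By (\ref{rep2}), for $x\in\K$,
\begin{equation}\label{Cx}
C(x,\chi_k^j(w))=\la k,\phi_x(w)+x_j(w)\ra .
\end{equation}
This is zero for $x\in\Lambda$. Hence $C(\cdot,q_k^j)$ vanishes on $\Lambda$,
and it also vanishes on $\K^+$. Thus $\eta_y\in\Lambda$ is defined for $y\in Q$
as well.

{\it Step 2: the kernel $S$.} The map
$x\mapsto zx_\Lambda-(zx)_\Lambda$ from $\K$ to $\Lambda$ vanishes on
$\Lambda+\K_2$. By Lemma \ref{res} it has the form
$x\mapsto\sum_m(x,F_m)\tilde F_m$. Consider
\[
\eta(z,w)=\eta_{\chi_k^j(w)}(z)-\sum_n\omega_n(z)\la k,\phi_n(w)\ra ,
\]
a series in $t_j(w)$, truncated from below, with coefficients in $\Lambda$. By
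(\ref{phi}) and (\ref{Cx}), $(x,\eta)=\la k,x_j(w)-x_\Lambda(w)\ra$. Therefore
\[
(x,(z-w)\eta)=\la k,wx_\Lambda(w)-(zx)_\Lambda(w)\ra
=\sum_m(x,F_m)\la k,\tilde F_m(w)\ra
\]
for all $x$. Since $z-w$ is invertible in $R((t_j(w)))$, we conclude:
\begin{quote}
$(*)$\quad For all $i,j$, the series $C(\partial_z\chi_h^i(z),\chi_k^j(w))$ is
the expansion of the function (\ref{S}), first at $w=j$ and then at $z=i$.
\end{quote}

{\it Step 3: the values on $Q\times Q$.} The regular symmetric series $H^i$ is
already defined up to the constant $C^s(q_h^i,q_k^i)$. By (\ref{Cp}) and
(\ref{Di}),
\begin{equation}\label{Cii}
C(\chi_h^i(z),\chi_k^i(w))=\la h,k\ra l_i(z,w)+\tilde G^i_{hk}(z,w)
+H^i_{hk}(z,w).
\end{equation}
By $(*)$ and (\ref{dD}), $(z-w)\partial_zH^i$ is a finite sum of products of
convergent one-variable series. The two facts at the end of Section 2,
together with symmetry, show that $H^i$ converges on $\HH_i\times\HH_i$.

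On this set the differential of $\tilde G^i+H^i$ is
\[
\Big(S_{hk}(z,w)-\frac{\la h,k\ra}{z-w}\Big)dz
+\Big(S_{kh}(w,z)-\frac{\la h,k\ra}{w-z}\Big)dw .
\]
This form does not depend on $i$. It is meromorphic on $\HH\times\HH$, with at
most a simple pole on the diagonal. It is holomorphic and closed on
$\HH_i\times\HH_i$, and hence everywhere by the identity theorem. Let $\Gamma$
be a symmetric primitive. Then (iii) holds, and (ii) holds for a unique choice
of the constants $C^s(q_h^i,q_k^i)$.

Now let $i>j$, in the order $0<1<\infty$. The series $\chi^i$ and $\chi^j$
commute, so by $(*)$ the partial derivatives of
$C(\chi_h^i(z),\chi_k^j(w))$ converge near $(i,j)$ to $S_{hk}(z,w)$ and
$S_{kh}(w,z)$. We may therefore choose $C(q_h^i,q_k^j)=C(q_k^j,q_h^i)$ so that
\begin{equation}\label{Cij}
C(\chi_h^i(z),\chi_k^j(w))=\Gamma_{hk}(z,w)+\la h,k\ra l_j(z,w)
\end{equation}
near $(i,j)$. This completes the definition of $C$.

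By (\ref{Cii}), formula (\ref{Cij}) also holds for $i=j$ when
$|t_j(w)|<|t_j(z)|<1$. For $i<j$ it holds, by symmetry, with $l_i(w,z)$ in
place of $l_j(z,w)$. These two logarithms agree if $j=\infty$, while
$l_0(w,z)=l_1(z,w)-\pi\ii$ for $z\in\HH$ near 0 and $w$ near 1.

{\it Step 4: statement {\rm(i)} for $y=q_k^j$.} Let $y(w)$ be the part of
$\chi_k^j(w)$ in $\K^0$. For $z$ in a compact subset of $\HH$ and $w\in\HH$
near $j$, put
\[
X(z,w)=\Gamma_{hk}(z,w)+\la h,k\ra l_j(z,w)-\la h,\phi_{y(w)}(z)\ra .
\]
By Step 2, the expansion of $\partial_zX$ at $w=j$ is
$\la h,\eta_{q_k^j}(z)\ra$ plus terms of positive order in $t_j(w)$. By
(\ref{S}) it converges locally uniformly in $z\in\HH$. So $\partial_zX$ tends
to $\la h,\eta_{q_k^j}(z)\ra$ locally uniformly as $w\to j$.

For $z$ near $i$, (\ref{Cij}) and Step 1 show that $X$ is
$C(\chi_h^i(z),q_k^j)$ plus a convergent series of positive order in $t_j(w)$,
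plus $\pi\ii\la h,k\ra$ if $(i,j)=(0,1)$. Hence $X$ has a limit on all of
$\HH$ as $w\to j$. Call it $\la h,\phi_{q_k^j}(z)\ra$. The function
$\phi_{q_k^j}$ is a primitive of $\eta_{q_k^j}$, and it satisfies (i).\qed

For $\ell\in\C^d$ put $\psi_\ell=\sum_n\ell_n\psi_n$ and
$\ell(x)=\sum_n\ell_n(x,\omega_n)$ for $x\in\K$. By (\ref{rep2}), this linear
form extends uniquely to $\K\oplus Q$ so that
$\ell(\chi_h^i(z))=\la h,\psi_\ell(z)\ra$. Define a linear form on
$\mathcal B$ by
\begin{equation}\label{Psi}
\Psi_\ell(e^y)=\exp\big(\tfrac12C(y,y)+\ell(y)\big),
\end{equation}
read as a power series in the $\K$-component of $y$. By (\ref{Cp}),
\begin{equation}\label{wick}
\Psi_\ell(e^{x_1}\cdots e^{x_n})
=\prod_r\Psi_\ell(e^{x_r})\prod_{r<s}e^{C(x_r,x_s)}
\end{equation}
for $x_1,\dots,x_n\in\K\oplus Q$. In particular $\Psi_\ell$ vanishes on the
left ideal generated by the finite sums in $\K^+$, so it induces a linear form
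on $\mathbf W$.

Finally, let $\ep$ be arbitrary. The spaces $\mathbf W$ for $\ep$ and for the
trivial cocycle are identified by matching the elements $e_\beta$. We multiply
the form just constructed by
$\ep(\beta_\infty,\beta_1)\ep(\beta_\infty+\beta_1,\beta_0)$ on the component
of $L$-degrees $(\beta_\infty,\beta_1,\beta_0)$. This defines the maps
\[
\Y_\ell:W_1\otimes W_0\to\overline W_\infty\qquad(\ell\in\C^d).
\]
They are nonzero, since $\la1,\Y_\ell(1)1\ra=1$.

\section{A Jacobi identity for two isometries}

We can now state the second main theorem. Let
$u=u^*\otimes e_\alpha\in\Omega_*$, and let $\xi'\in W'$, $v\in W_1$ and
$\xi\in W_0$ have $L$-degrees $\beta_\infty$, $\beta_1$ and $\beta_0$. For a
map $\Y$ consider the series
\begin{align*}
P_\infty&=\la\xi',Y_*^{\nu\mu}(u,z)\Y(v)\xi\ra,\\
P_0&=c(\alpha,\beta_1)e^{\pi\ii\la\alpha,\beta_1\ra}
\la\xi',\Y(v)Y_*^\nu(u,z)\xi\ra,\\
P_1&=\la\xi',\Y(Y_*^\mu(u,z-1)v)\xi\ra .
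\end{align*}
The scalar in $P_0$ is 1 if $\alpha=0$. It is also 1 if $\mathbf h_*=0$ and
$L$ is an even lattice with its usual cocycle.

For $\Y=\Y_\ell$, let $N_i$ be the series $P_i$ with $u,\xi',v,\xi$ replaced
by $e_\alpha,e_{\beta_\infty},e_{\beta_1},e_{\beta_0}$. The inverses of the
$N_i$ take the place of the scalar factors in (\ref{jacA}).

\begin{thm}\label{B}
Let $\mu$ and $\nu$ be any isometries of $\kk$. If {\rm(N)} holds, the nonzero
maps $\Y_\ell$ satisfy {\rm(a)} and {\rm(b)}.

{\rm(a)} The three series $P_i$ converge on the respective sets $\HH_i$ to one
holomorphic function on $\HH$, and this function continues along every path in
$\C\setminus\{0,1\}$.

{\rm(b)} Each $N_i$ is invertible, and $N_i^{-1}P_i$ is a polynomial in
$\alpha'$ and $\ell$. Let $P_i^\sharp(z)$ be obtained from it by the
invertible substitution
\[
u\mapsto\Phi(z)u,\qquad \ell_n\mapsto\ell_n-\la\Phi(z)\alpha',\phi_n(z)\ra ,
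\]
with $\Phi$ and $\phi_n$ expanded at $i$. Then
\begin{multline}\label{jacB}
z_0^{-1}\delta\Big(\frac{z_1-1}{z_0}\Big)P_\infty^\sharp(z_1)
-z_0^{-1}\delta\Big(\frac{1-z_1}{-z_0}\Big)P_0^\sharp(z_1)\\
=z_1^{-1}\delta\Big(\frac{1+z_0}{z_1}\Big)P_1^\sharp(1+z_0).
\end{multline}

Conversely, suppose that {\rm(N)} fails, and build $W_0$, $W_1$, $W_\infty$
from any three spaces $T$. Then every linear map
$\Y:W_1\otimes W_0\to\overline W_\infty$ that satisfies {\rm(a)} for all
$u=h(-1)$, $h\in\kk$, is zero.
\end{thm}

\pf Assume (N). Passing from the trivial cocycle to $\ep$ multiplies
$P_\infty$ and $P_1$ by the coefficient of the product
$e_{\beta_\infty}e_\alpha e_{\beta_1}e_{\beta_0}$ in $\C\{L\}$. It multiplies
$P_0$ by the coefficient of
$c(\alpha,\beta_1)e_{\beta_\infty}e_{\beta_1}e_\alpha e_{\beta_0}$, which is
the same number. So we may assume $\ep=1$.

It suffices to take $u=u_a$ and to replace $\xi'\otimes v\otimes\xi$ by the
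generating function $e^y$, where $y=x+q$, $q=\sum_jq_{\beta_j}^j$, and
$x\in\K$ is a finite sum with indeterminate coefficients. By (\ref{Yi}) and
(\ref{wick}),
\begin{multline*}
\Psi_\ell(Y_i(u_a,z)e^y)=\Psi_\ell(e^y)\\
\cdot\exp\Big(\tfrac12(\tilde G^i+H^i)(a_z,a_z)+C(\chi^i(a_z),y)
+\ell(\chi^i(a_z))\Big).
\end{multline*}
Fix a monomial in $x$ and the $h_n$. By Proposition \ref{glue}, its
coefficient is a polynomial in regular series convergent on $\HH_i$, times the
exponential of another such series. The latter has no negative powers of
$t_i$, because $C(\K^+,Q)=0$ and $\ell(\K^+)=0$. Hence $P_i$ converges on
$\HH_i$, and $N_i$ is invertible. The exceptional constant in Proposition
\ref{glue}(i) cancels the factor $e^{\pi\ii\la\alpha,\beta_1\ra}$ in $P_0$. So
for all three $i$ the sum is
\begin{equation}\label{corr}
P=\Psi_\ell(e^y)\exp\Big(\tfrac12\Gamma(a_z,a_z)+\phi_y(a_z)
+\psi_\ell(a_z)\Big),
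\end{equation}
whose coefficients are holomorphic on $\HH$.

Elements of $\Lambda$ and their primitives continue along all paths. By
(\ref{S}) and symmetry, so do the restrictions to the diagonal of all
derivatives of $\Gamma$ of positive order. By integration, so does
$\Gamma_{hk}(z,z)$. This proves (a).

For (b), note that by (\ref{corr}) and Proposition \ref{glue} the series
$N_i^{-1}P_i$ is, up to a constant independent of $i$, $u$ and $\ell$, the
expansion at $i$ of $e^{E}$, where
\begin{align*}
E={}&\tfrac12C(x,x)+C^s(x,q)+\phi_{x+q}(\dot a_z)
+\tfrac12\Gamma(\dot a_z,\dot a_z)\\
&+\big(\ell(x)+\la\alpha,\phi_x(z)\ra\big)
+\big(\psi_\ell(\dot a_z)+\Gamma(\dot a_z,\alpha_z)\big).
\end{align*}
Each term involves $x$ or some $h_n$. Hence each coefficient of $e^E$ is a
polynomial in $\alpha'$ and $\ell$.

Let $\mathcal R$ be the algebra generated by the functions $\la h,F(z)\ra$,
where $F\in\Lambda$ and $h$ is an entry of $a$. Let $S^\circ$ be the first
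summand of (\ref{S}) minus $\la h,k\ra/(z-w)$. It has no pole on the diagonal,
so
\[
S^\circ_{hk}(z,w)=\sum_m\frac{\la h,F_m(z)-F_m(w)\ra}{z-w}\,
\la k,\tilde F_m(w)\ra .
\]
Since $\Lambda$ is stable under differentiation, all derivatives of $S^\circ$,
restricted to the diagonal and evaluated on entries of $a$, lie in
$\mathcal R$. Also $d\phi_y/dz$ and $d\phi_n/dz$ lie in $\Lambda$. Thus the
first line of $E$ has coefficients in $\mathcal R$.

Now replace $\ell_n$ by $\ell_n-\la\alpha,\phi_n(z)\ra$. By (\ref{phi}), the
first bracket in $E$ becomes $\ell(x)-\la\alpha,x_\Lambda(z)\ra$. In the
second bracket the shift cancels the contribution of the second summand of
(\ref{S}), and there remain $\psi_\ell(\dot a_z)$ and derivatives of
$S^\circ$. So all coefficients of the shifted $e^E$ lie in $\mathcal R$.

Next replace each entry $h$ of $a$ by $\Phi(z)h$. The two steps together make
up the substitution in (b). The second step maps $\mathcal R$ into $R$, because
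$\la\Phi h,F\ra\in R$ by Lemma \ref{res}. Thus the three series $P_i^\sharp$
are the Laurent expansions of one element of $R$, and (\ref{jacB}) is
(\ref{three}) with $z_2=1$.

For the converse, let $0\ne F\in\Lambda\cap\K^+$. Put
$W'=T_\infty^*\otimes S(K_{g_\infty}^+)$, and let $\Psi$ be the linear form on
$\mathbf W$ defined by $\Y$. Fix $\mathbf w\in\mathbf W$. By (a) there is a
$\kk$-valued function $J$ such that $\la h,J(z)\ra$ is the sum of
$\Psi(Y_i(h(-1),z)\mathbf w)$ on $\HH_i$. These expansions show that $J$ has
monodromy $g_i$ and moderate growth, so $J\in\Lambda$. Since
$Y_i(h(-1),z)=\partial_z\chi_h^i(z)$, the residue theorem gives
\[
\Psi(F\cdot\mathbf w)=(F,J)=0 .
\]
On the other hand $\mathbf W=S(\K^-)\otimes T_\infty^*\otimes T_1\otimes T_0$,
and $F$ acts on $S(\K^-)$ as the derivation defined by the nonzero linear form
$[F,\cdot]$ on $\K^-$. In suitable coordinates this is a partial derivative of
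a polynomial ring, so it is surjective. Hence $\Psi=0$.\qed

\begin{rem}{\rm For $\alpha=0$ the $N_i$ are equal constants and $\ell$ is not
shifted. Then (\ref{jacB}) is the usual Jacobi identity at $z_2=1$ for the
fields $Y_i(\Phi(z)u,z)$ of the Heisenberg vertex algebra $M$. For an even
lattice we have not imposed on the $W_i$ the equivariance relation that defines
a twisted $V_L$-module, and we make no claim about the values of nonzero fusion
rules of such modules. The converse does apply to the twisted $V_L$-modules of
the form $S(K^-)\otimes T$.}
\end{rem}

\section{The condition (N)}

In this section we verify (N) in the main cases, show that in the compact case
the operators $\Y(v)$ act on the twisted spaces of [DL2], and give an example
in which (N) fails.

\begin{prop}\label{N}
Condition {\rm(N)} holds if $\mu$ and $\nu$ generate a relatively compact
subgroup of $GL(\kk)$, and also if they are simultaneously triangularizable.
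In particular it holds if they generate a finite group, or preserve a positive
definite real form of $\kk$, or commute.
\end{prop}

\pf In the first case choose an invariant Hermitian norm. If $F\in\Lambda$ is
bounded near the three points, then $\|F\|^2$ is a single-valued bounded
subharmonic function on $\C\setminus\{0,1\}$, and so it is constant. Hence
$F=0$ as soon as $F$ tends to zero at one of the points.

In the second case suppose that $0\ne F\in\Lambda\cap\K^+$. Take the smallest
member of an invariant complete flag that contains the values of $F$, and
project $F$ to its one-dimensional top quotient. We get a nonzero scalar
function $f$ with scalar monodromy, so $df/f$ is a rational differential. Its
residues are positive integers at the zeros of $f$, and they have positive
real part at $0,1,\infty$. This contradicts the residue theorem.\qed

\begin{coro}
Suppose that $\mu$ and $\nu$ generate a relatively compact group. Let $T_0$ be
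any nonzero $\mathcal Z_0$-module on which $K_\nu^0$ acts diagonalizably, and
let $T_1=\mathcal Z_1/\mathcal Z_1K_\mu^0$, which has the basis
$\{e_\beta\}_{\beta\in L}$. Then there is a linear map
\[
\Y:(S(K_\mu^-)\otimes T_1)\otimes(S(K_\nu^-)\otimes T_0)\to\overline W_\infty
\]
with $\Y(1)\ne0$ that satisfies part {\rm(a)} of Theorem \ref{B}.
\end{coro}

Since $\ep$ is arbitrary, $T_0$ may be any of the modules $T$ of [DL2].

\medskip
\pf Here $\K^0$ consists of constants, and it is central. Let
$U^0=K_\nu^0\oplus K_\mu^0\subset\K^0$. An element of
$\Lambda\cap(U^0+\K^+)$ is bounded and tends to zero at $\infty$, so it
vanishes by the preceding proof. We may therefore choose $U\supset U^0$, with
a basis extending a basis of $U^0$. By (\ref{C}), $\eta_y=0$ for $y\in U^0$,
and we take $\phi_y=0$ for these $y$. Then $C(\cdot,y)=0$ on $\K\oplus Q$, and
(\ref{wick}) gives $\Psi_\ell(by)=\ell(y)\Psi_\ell(b)$ for $b\in\mathcal B$.

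Choose a nonzero $\theta_0\in T_0$ of weight $\lambda\in(K_\nu^0)^*$, and
choose $\ell$ equal to $\lambda$ on $K_\nu^0$ and to 0 on $K_\mu^0$. Then
$\Psi_\ell$ descends to the spaces built on $T_1$ and on the quotient
$\bigoplus_\beta\C e_\beta1_\lambda$ of $\mathcal Z_0$, in which $1_\lambda$
has weight $\lambda$. Replace $\Psi_\ell$ by zero on the components whose
total $L$-degree is nonzero. This preserves (a), because the three series
$P_i$ involve the same total degree. For fixed homogeneous $\xi'$ and $v$ only
one $\beta_0$ now contributes. So the form extends to the product
$\prod_\beta\C e_\beta1_\lambda$, and (a) still holds.

Let $\theta^*\in T_0^*$ vanish on the other weight spaces and satisfy
$\theta^*(\theta_0)=1$. Then
\[
\theta\mapsto\sum_\beta\theta^*(e_\beta^{-1}\theta)\,e_\beta1_\lambda
\]
is a $\mathcal Z_0$-module map from $T_0$ to this product. Composing with it
gives $\Y$, and $\la1,\Y(1)\theta_0\ra=1$.\qed

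\begin{prop}
There is an even lattice of rank $7$ with two isometries $\mu,\nu$ for which
{\rm(N)} fails.
\end{prop}

\pf Let $\kk=\mathbf h$ be the space of binary sextic forms in $X,Y$, and let
$L$ be the lattice of integral forms. The space $\kk$ has a nonsingular
symmetric $SL_2$-invariant form, rational on $L$, which we scale so that $L$
is even.

The modular function $z=\lambda(\tau)$ is the universal covering of
$\C\setminus\{0,1\}$, with group $\Gamma(2)/\{\pm1\}$. Let $\tau(z)$ be a
branch of its inverse on $\HH$. Let $f$ be the twelfth power of the Dedekind
eta function, a cusp form of weight 6 for $\Gamma(2)$, and put
\[
F(z)=f(\tau(z))\,(X-\tau(z)Y)^6 .
\]
Replacing $\tau$ by $(a\tau+b)/(c\tau+d)$, for a matrix in $\Gamma(2)$,
transforms $F$ by the substitution $(X,Y)\mapsto(dX-bY,\,aY-cX)$, which is an
isometry of $L$. Let $\nu$ and $\mu$ be the isometries that arise in this way
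from the loops around 0 and 1. Since $f$ decays exponentially at each cusp,
$F$ tends to zero at $0$, $1$ and $\infty$. So $F$ is a nonzero element of
$\Lambda\cap\K^+$.\qed

For this lattice, Theorem \ref{A} holds for each of $\mu$, $\nu$ and $\nu\mu$.
Yet by Theorem \ref{B} no nonzero operator intertwines their twisted spaces,
whatever the three spaces $T$.

\end{document}
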